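\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HL}{\widehat{\mathit{HL}}}

\begin{document}

\title{Link Floer polytopes with prescribed Conway function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler characteristic of link Floer homology is given by the Conway function, while the convex hull of its support encodes the Thurston norm. We show that the former puts no restriction on the large-scale shape of the latter. For every link~$L_0$ with at least two components, there is a polytope~$B$ such that, for every centrally symmetric rational polytope~$Q$ and every sufficiently divisible integer~$m$, the sum~$B+mQ$ is the link Floer polytope of a link in the 3-sphere with the same Conway function as~$L_0$. For the trivial link,~$B$ is a cube. We also prove a Torres condition for the Thurston norm, and deduce that this cube cannot be dispensed with: for each~$n\ge 3$, there is a symmetric rational polytope no linear image of which is the dual Thurston polytope of an~$n$-component link.
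\end{abstract}

\maketitle

\section{Introduction}

The multivariable Alexander polynomial of an oriented link~$L=L_1\cup\dots\cup L_n$ in~$S^3$ has a preferred normalization, the \emph{Conway function}~$\nabla_L$, proposed by Conway~\cite{Con} and constructed by Hartley~\cite{Har}. In 2008, Ozsv\'ath and Szab\'o~\cite{OS1} lifted this polynomial to a homology theory, the \emph{link Floer homology}~$\HL(L)=\bigoplus_{d,s}\HL_d(L,s)$, graded by~$d\in\bbZ$ and~$s\in(\frac12\bbZ)^n$. Benheddi and Cimasoni~\cite{BC} showed that the two normalizations agree:
\[
\sum_{d,s}(-1)^d\dim\HL_d(L,s)\,t_1^{s_1}\cdots t_n^{s_n}=\prod_{i=1}^n(t_i^{1/2}-t_i^{-1/2})\,\nabla_L(t_1^{1/2},\dots,t_n^{1/2})\,.
\]

Much of the interest of this homology lies in what its Euler characteristic forgets. Let~$\cP(L)\subset\bbR^n$ denote the \emph{link Floer polytope}, the convex hull of the gradings~$s$ in which~$\HL(L)$ is non-zero, and let~$\cT(L)\subset\bbR^n$ denote the dual unit ball of the Thurston norm~\cite{Thu} of the link exterior. By~\cite[Theorem 1.1]{OS2}, if~$L$ has no split unknotted component, then
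\begin{equation}\label{OS}
2\,\cP(L)=\cT(L)+[-1,1]^n\,,
\end{equation}
where~$+$ stands for the Minkowski sum. The polytope~$\cP(L)$ contains the Newton polytope of the Euler characteristic, which recovers McMullen's inequality~\cite{McM}. Two questions arise at once. Which polytopes occur as~$\cP(L)$? And how much does~$\nabla_L$ know about~$\cP(L)$ beyond this inclusion?

For knots the polytope is an interval, and there is no shape to speak of. For links, the first question is the restriction to link exteriors of a realization problem that goes back to Thurston. He proved that every symmetric lattice polygon whose vertices are congruent modulo~$2$ is the dual unit ball of some 3-manifold~\cite[Theorem 6]{Thu}. In higher dimensions, Sane~\cite{San} realized a family of polytopes coming from curves on surfaces, and Cigna~\cite{Cig} showed that graph manifolds yield exactly the rational zonotopes, in a rational basis and modulo the null space of the norm. These constructions do not take place in~$S^3$, and they do not prescribe the Alexander polynomial.

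\medskip

We answer both questions up to a dilation and a fixed summand. By a \emph{symmetric polytope}, we mean a convex polytope~$Q=-Q\subset\bbR^n$ with rational vertices and non-empty interior.

\begin{theorem}\label{main}
Let~$L_0$ be an oriented link in~$S^3$ with~$n\ge 2$ components. There is a polytope~$B\subset\bbR^n$ with the following property. For every symmetric polytope~$Q\subset\bbR^n$, there is an integer~$m_0\ge 1$ such that, for every positive multiple~$m$ of~$m_0$, some~$n$-component link~$L\subset S^3$ satisfies
\[
\nabla_L=\nabla_{L_0}\qquad\text{and}\qquad\cP(L)=B+mQ\,.
\]
If~$L_0$ is the trivial link, one can take~$B=[-1,1]^n$, so that~$\cT(L)=2mQ+[-1,1]^n$.
\end{theorem}

In particular, among the links with any given Conway function, the rescaled link Floer polytopes approximate every centrally symmetric convex body.

One might expect the cube in the last formula to be an artifact of the proof. It is not. The Torres formula forces the Conway function to vanish along certain subtori, and hence forces edges in its Newton polytope. The Thurston norm obeys the same constraint, even when~$\nabla_L=0$. We write~$l_{ij}$ for the linking number of~$L_i$ and~$L_j$, with~$l_{ii}=0$.

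\begin{theorem}\label{torres}
Let~$L$ be a link such that~$\cT(L)$ has non-empty interior, and let~$i$ be an index such that~$l_{ij}\neq 0$ for some~$j$. If a linear form~$\phi=(\phi_1,\dots,\phi_n)$ satisfies~$\phi_i=0$ and~$\sum_j l_{ij}\phi_j=0$, then its maximum on~$\cT(L)$ is attained at more than one vertex.
\end{theorem}

Together with Thurston's parity condition, this shows that the realization problem has a negative answer for links, even if all dilations and changes of coordinates are allowed.

\begin{theorem}\label{excluded}
For every~$n\ge 3$, there is a symmetric polytope~$Q\subset\bbR^n$ which is not linearly equivalent to~$\cT(L)$ for any~$n$-component link~$L\subset S^3$. For~$n=3$, the cuboctahedron is an example.
\end{theorem}

We make no attempt to find the best~$m_0$, nor the best~$B$ for a general~$L_0$, and we do not decide which individual undilated polytopes occur.

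The proof of Theorem~\ref{main} writes the support function of~$Q$ as a minimal cut in a weighted graph, and builds this graph into the link exterior. The duality between cuts and flows in periodic graphs is familiar from the study of lattice surface energies~\cite{BK,CK}. Edges become the pages of a book of~$I$-bundles, in the sense of Culler and Shalen~\cite{CS}, and vertices become submanifolds that no surface of small genus can enter. Obtaining such barriers by twisting is an idea from the theory of high distance splittings~\cite{Hem,MMS}; our argument rests on theorems of Hatcher~\cite{Hat} and Myers~\cite{Mye}. The main difficulty is to make all the twists without leaving~$S^3$ and without changing~$\nabla$.

\medskip

Section~\ref{graphs} recalls the Thurston norm and constructs the weighted graph. Section~\ref{surgery} contains three lemmas on Dehn surgery. Theorem~\ref{main} is proved in Section~\ref{links}, and Theorems~\ref{torres} and~\ref{excluded} in Section~\ref{obstructions}.

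\section{A model for polyhedral norms using weighted graphs}\label{graphs}

\subsection{The Thurston norm}\label{norm}

Let~$E$ be the exterior of~$L$. The meridians identify~$H_1(E)$ with~$\bbZ^n$, and we write~$\phi\in H^1(E;\bbR)$ as~$(\phi_1,\dots,\phi_n)$, with~$\|\phi\|_1=\sum_i|\phi_i|$. For a compact surface~$F$, let~$\chi_-(F)$ be the sum of~$\max(0,-\chi)$ over its components. For integral~$\phi$, let~$x_L(\phi)$ be the least value of~$\chi_-$ on properly embedded oriented surfaces dual to~$\phi$. Thurston~\cite{Thu} showed that~$x_L$ extends to a seminorm, and that every seminorm which is integral on~$\bbZ^n$ is the support function of a polytope with integral vertices. For~$x_L$, this polytope is~$\cT(L)$.

A surface realizing~$x_L(\phi)$ can be chosen with incompressible, homologically non-trivial components, and with boundary consisting, on each torus, of coherently oriented parallel essential curves. We call such a surface \emph{taut}. Its boundary slopes depend only on~$\phi$ and on the linking numbers. A connected orientable properly embedded surface is \emph{essential} if it is incompressible, not a sphere, and not boundary parallel.

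\subsection{Definition of the graph}

Fix a symmetric polytope~$Q$, and set~$N(\phi)=\max_{y\in Q}\phi(y)$. Choose pairwise non-proportional primitive integral linear forms~$\alpha_1,\dots,\alpha_k$ which include the coordinate functions and, up to sign, a normal to each facet of~$Q$. The hyperplanes~$\{\alpha_j=p\}$, with~$p\in\bbZ$, cut~$\bbR^n$ into bounded chambers.

Let~$\Gamma$ be the quotient by~$\bbZ^n$ of the dual graph: vertices are orbits of chambers, and edges are orbits of walls between adjacent chambers. The covering defines a homomorphism~$\pi\colon H_1(\Gamma)\to\bbZ^n$. An edge has \emph{type~$j$} if its wall lies in a level set of~$\alpha_j$, and it is then oriented in the direction of increasing~$\alpha_j$. The indicator function~$z_j$ of the edges of type~$j$ is a cochain representing~$\alpha_j\circ\pi$.

The walls of type~$j$ tile the torus~$\{\alpha_j\in\bbZ\}/\bbZ^n$. Let~$\theta_e$ be the proportion of its volume taken up by the wall~$e$. This is a positive rational number, since walls are rational polytopes. The \emph{weight} of~$e$ is~$a_e=N(\alpha_j)\,\theta_e$.

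\begin{proposition}\label{cut}
If a real cochain~$u$ on~$\Gamma$ represents~$\phi\circ\pi$, then~$\sum_e a_e|u(e)|\ge N(\phi)$. If~$\phi$ is rational, then equality holds for some rational such~$u$.
\end{proposition}

\begin{proof}
For~$y\in Q$ and~$e$ of type~$j$, set~$f_y(e)=\alpha_j(y)\,\theta_e$. As~$\alpha_j$ is primitive, this is the flux of the constant vector field~$y$ through the wall~$e$. By the divergence theorem,~$f_y$ is a real cycle in~$\Gamma$. Since~$\langle z_j,f_y\rangle=\alpha_j(y)$ for all~$j$, we have~$\pi(f_y)=y$. Moreover~$|f_y(e)|\le a_e$, so
\[
\sum_e a_e|u(e)|\ge\langle u,f_y\rangle=\phi(y)\,.
\]
This proves the inequality. Now let~$y$ be a vertex of~$Q$ at which~$\phi$ is maximal. Then~$\phi$ is a non-negative rational combination of the outer normals to the facets containing~$y$, and~$N$ is linear on the cone that they span. Hence~$\phi=\sum_j\lambda_j\alpha_j$ with~$N(\phi)=\sum_j|\lambda_j|N(\alpha_j)$, and~$u=\sum_j\lambda_jz_j$ gives equality.
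\end{proof}

\subsection{A system of relations}\label{relations}

The vertices of~$\Gamma$ are represented by the chambers in the unit cube. Choose a spanning tree~$\Theta$ using only walls in the interior of this cube, and a root~$v_0$. Order the vertices so that each one comes after its parent in~$\Theta$. For each~$i$, choose an edge~$\ep_i$ whose wall lies in the facet where the~$i^{\mathrm{th}}$ coordinate equals~$1$. With~$\Gamma_0=\Theta\cup\ep_1\cup\dots\cup\ep_n$, the map~$\pi\colon H_1(\Gamma_0)\to\bbZ^n$ is an isomorphism.

Let~$\Gamma^+$ be obtained from~$\Gamma$ by adding loops~$\ell_0,\dots,\ell_n$ at~$v_0$. Extend~$\pi$ by sending~$\ell_0$ to~$0$, and~$\ell_i$ to the~$i^{\mathrm{th}}$ basis vector for~$i\ge 1$. For each edge~$e$ of~$\Gamma^+$ outside~$\Gamma_0$, choose a non-constant edge path~$\gamma_e$ in~$\Gamma_0$, with the same endpoints as~$e$, such that~$\pi(e\gamma_e^{-1})=0$. We impose two conditions.
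\begin{itemize}
\item For~$i\ge 1$, the path~$\gamma_{\ell_i}$ crosses~$\ep_i$ once, and otherwise stays in~$\Theta$.
\item For any two edge-ends of~$\Gamma_0$ at a common vertex, the path~$\gamma_{\ell_0}$ at some point arrives through one of them and leaves through the other. (Take any path doing so, followed by its inverse.)
\end{itemize}
The cycles~$e\gamma_e^{-1}$ generate the kernel of~$\pi$. Therefore a cochain~$u$ on~$\Gamma^+$ represents~$\phi\circ\pi$ if and only if
\begin{equation}\label{hub}
u(e)=u(\gamma_e)\ \text{ for all } e\notin\Gamma_0\,,\qquad u(\ell_i)=\phi_i\ \text{ for } i\ge 1\,.
\end{equation}

\section{Dehn surgery and the Conway function}\label{surgery}

We use the following two results.

\medskip
\noindent\textbf{Hatcher's theorem}~\cite{Hat}. In a compact orientable irreducible 3-manifold bounded by one torus, only finitely many slopes are boundary slopes of incompressible,~$\partial$-incompressible surfaces.

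\medskip
\noindent\textbf{Myers' theorem}~\cite[Theorem 1.1]{Mye}. Let~$\tau$ be a compact proper 1-manifold in a compact connected orientable 3-manifold, meeting each boundary sphere in at least two points. Then~$\tau$ is homotopic, with fixed endpoints, to a 1-manifold whose exterior is irreducible and has incompressible boundary.

\subsection{Surfaces in Dehn fillings}

The first lemma is a standard consequence of Hatcher's theorem. For sharper results in the same spirit, see~\cite{Gab,Sel}.

\begin{lemma}\label{filling}
Let~$X$ be a compact connected oriented irreducible 3-manifold bounded by at least two tori, and let~$T$ be one of them. Fix a finite set of slopes on each of the others. For all but finitely many slopes~$\beta$ on~$T$, the filling~$X(\beta)$ is irreducible, and every essential surface in~$X(\beta)$ whose boundary slopes are among the fixed ones is isotopic into~$X$.
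\end{lemma}

\begin{proof}
Note that~$\partial X$ is incompressible. If~$X(\beta)$ is reducible, let~$F$ be a reducing sphere meeting the core of the filling as few times as possible. Otherwise, let~$F$ be a surface as in the statement, isotoped to meet the core as few times as possible. If~$F$ meets the core, then by the usual innermost disc argument,~$F\cap X$ is essential in~$X$. It is then also~$\partial$-incompressible, because~$\partial X$ consists of tori.

Glue a trefoil exterior to each torus other than~$T$, matching its longitude with the slope of~$F$ if there is one, and cap off~$F\cap X$ with Seifert surfaces. We obtain an incompressible,~$\partial$-incompressible surface of slope~$\beta$ in an irreducible manifold bounded by~$T$. Finitely many such manifolds suffice for all~$F$, so Hatcher's theorem leaves finitely many possibilities for~$\beta$.
\end{proof}

\subsection{Invariance of~$\nabla_L$}

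\begin{lemma}\label{conway}
Let~$J$ be a knot in the exterior~$E$ of~$L$. Assume that~$J$ bounds a Seifert surface~$S\subset E$ such that~$H_1(S)\to H_1(E)$ is zero. If~$1/r$ surgery on~$J$ yields~$S^3$ and turns~$L$ into~$L'$, then~$\nabla_{L'}=\nabla_L$.
\end{lemma}

\begin{proof}
Curves disjoint from~$S$ have linking number zero with~$J$, so their mutual linking numbers are unchanged by the surgery.

The surface~$S$ lifts to the universal abelian cover of~$E$. Hence, in the complement of the lifts of~$J$, each lifted longitude of~$J$ is null-homologous. Killing the lifted meridians or the lifted surgery slopes thus gives the same first homology. So~$L$ and~$L'$ have the same Alexander module, and~$\nabla_{L'}=\pm\nabla_L$. Also, a map~$E\to S^1$ representing~$(1,\dots,1)$ can be made constant on~$S$, so~$L$ has a connected Seifert surface disjoint from~$S$. Its Seifert matrix is unchanged, so~$L$ and~$L'$ have the same one-variable Conway polynomial.

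To determine the sign, choose a knot~$C$ disjoint from~$L\cup S$, with linking number~$0$ with every curve in~$S$ and linking number~$q$ with every~$L_i$. The previous paragraph applies to~$L\cup C$. By~\cite{Hos}, the coefficient of~$z^n$ in the Conway polynomial of~$L\cup C$ is, up to sign, the sum over the trees on the set of components of the products of the corresponding linking numbers. This is a polynomial in~$q$ with leading term~$\pm q^n$, hence non-zero for large~$q$. The Conway polynomial is a specialization of~$(t-t^{-1})\nabla$, so~$\nabla_{L'\cup C}=\nabla_{L\cup C}$. We conclude with the Torres formula~\cite{Har},
\[
\nabla_{L\cup C}(t_1,\dots,t_n,1)=\big((t_1\cdots t_n)^q-(t_1\cdots t_n)^{-q}\big)\,\nabla_L(t_1,\dots,t_n)\,.\qedhere
\]
\end{proof}

\subsection{A filling family of surgery curves}

\begin{lemma}\label{curves}
Let~$\Sigma$ be a closed oriented surface of genus at least~$3$, and let~$c,c'$ be disjoint simple closed curves with connected complement. There is a finite set~$\cC$ of essential separating simple closed curves, lying in the normal closure of~$c$ and~$c'$ in~$\pi_1(\Sigma)$, such that no essential simple closed curve can be homotoped off each member of~$\cC$.
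\end{lemma}

\begin{proof}
Let~$b$ be a band sum of~$c$ and~$c'$, and let~$f$ be a pseudo-Anosov homeomorphism of~$\Sigma$ cut along~$c\cup c'$, fixing the boundary. For large~$q$, the curves~$b$ and~$f^q(b)$ fill this cut surface, and both are band sums of~$c$ and~$c'$. So the only essential curves having zero geometric intersection with each of~$c$, $c'$, $b$ and~$f^q(b)$ are~$c$ and~$c'$. Repeat this with the pairs~$(b,c)$ and~$(b,c')$. We obtain finitely many non-separating curves in the normal closure, and every essential curve meets one of them essentially.

Replace each such curve~$g$ by the boundaries of two non-isotopic one-holed tori containing it. These boundaries lie in the normal closure of~$g$. A curve that meets~$g$ essentially and misses both boundaries would, together with~$g$, fill both tori. This is impossible.
\end{proof}

\section{Realization of the model by links}\label{links}

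In this section,~$E$ is the exterior of~$L_0$, and~$U$ is the union of the~$n$ solid tori with~$S^3=E\cup U$.

\subsection{The outer piece}\label{outer}

We first write~$E=H\cup W$, with~$H$ in the interior of~$E$, in a way that does not depend on~$Q$.

If~$L_0$ is trivial, let~$W$ be a collar of~$\partial E$, let~$H$ be the rest of~$E$, and let~$D_1,\dots,D_n\subset H$ be disjoint spanning discs for the components.

Otherwise, choose~$n-1$ arcs in~$E$ joining consecutive boundary tori. By Myers' theorem, we may assume that their exterior is irreducible with incompressible boundary. Extend them to a tree using radial arcs and short subarcs of~$L_0$, and let~$\Omega$ be a ball neighborhood of this tree. It meets~$L_0$ in a trivial tangle, with one strand on each component. So~$\Omega\cap E$ is a handlebody, with a system of discs dual to the meridians. Let~$H$ be this handlebody minus a collar of its boundary, with discs~$D_1,\dots,D_n$, and let~$W$ be the closure of~$E\setminus H$. Then~$W$ is the union of this collar and of the exterior of the arcs, along the punctured sphere~$\partial\Omega\cap E$, which is incompressible on both sides.

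In both cases, let~$A_i\subset\partial H$ be an annular neighborhood of~$\partial D_i$. Let~$A$ be the union of these annuli, and~$\Pi$ the closure of~$\partial H\setminus A$. The following properties hold.
\begin{enumerate}[(W1)]
\item The manifold~$W$ is irreducible,~$\partial H$ is incompressible in~$W$, and each component of~$W$ contains exactly one component of~$\Pi$.
\item There are disjoint discs~$\Delta_1,\dots,\Delta_n$ in~$W\cup U$ with boundary on~$\partial H$. The disc~$\Delta_i$ is an extended meridian disc of the~$i^{\mathrm{th}}$ component. Its boundary crosses~$A_i$ once and misses the other annuli.
\end{enumerate}

Any~$\phi\in H^1(E)$ vanishes on~$H_1(\Pi)$. By~(W1), it defines a unique class in~$H^1(W,\Pi)\cong H_2(W,\partial E\cup A)$. Let~$x_W(\phi)$ be the least value of~$\chi_-$ on the surfaces representing this class. This is again an integral seminorm~\cite{Thu,Sch}, so it is the support function of a polytope~$Q_W$. If~$L_0$ is trivial, these classes are represented by annuli and~$x_W=0$. We set
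\[
B=[-1,1]^n+\tfrac12Q_W\qquad\text{and}\qquad\nu(\phi)=2mN(\phi)+\|\phi\|_1+x_W(\phi)\,.
\]
By~\eqref{OS}, it suffices to construct~$L$ with~$\nabla_L=\nabla_{L_0}$ and~$x_L=\nu$. (Since~$\nu$ is a norm, such a link has no split unknotted component.)

\subsection{Pages, hubs and blocks}\label{book}

We now decompose~$H$ according to the graph~$\Gamma^+$, in three steps.

\smallskip
\textbf{(1)} For each vertex of~$\Gamma_0$, take a 3-sphere with one open ball removed for each edge-end at this vertex. For each edge~$e$ of~$\Gamma_0$, join the corresponding boundary spheres by a layer~$S_e\times[0,1]$, where~$S_e$ is a 2-sphere. The result is~$M=\#^n(S^1\times S^2)$.

For each edge~$e$ of~$\Gamma^+$ outside~$\Gamma_0$, choose two arcs~$\lambda_e$ and~$\lambda_e'$ in~$M$ which cross the layers vertically, as prescribed by the path~$\gamma_e$. Take all these arcs to be disjoint. Each such arc~$\lambda$ has a tubular neighborhood~$D\times\lambda$. Let~$D'$ be a smaller concentric disc in~$D$. We call the solid torus~$\overline{D\setminus D'}\times\lambda$ a \emph{hub}. We call \emph{pages} the cylinders~$D'\times\lambda$ and the layers with the tubular neighborhoods removed.

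A page is thus a product~$G\times I$, where~$G$ is a disc or a sphere with an even number of holes. It is associated with an edge~$e$, co-oriented by~$e$, and attached to hubs along~$\partial G\times I$. Each hub carries at least two of these annuli, and they are longitudinal.

The rest of~$M$ consists of one connected \emph{block}~$Y_v$ for each vertex~$v$. Its boundary is connected, because the neighborhood of~$\lambda_{\ell_0}$ joins all the boundary spheres at~$v$.

\smallskip
\textbf{(2)} For~$i\ge 1$, close up~$\lambda_{\ell_i}$ by an arc in~$Y_{v_0}$. Let~$V_i$ be a thin neighborhood of the resulting knot; we take these solid tori to be disjoint. The solid torus~$V_i$ meets the sphere~$S_{\ep_i}$ in one disc and misses the other spheres~$S_{\ep_j}$. If~$L_0$ is trivial, set~$V=\bigcup_iV_i$. Otherwise, let~$V$ be the handlebody obtained by joining the~$V_i$ with~$n-1$ tubes in~$Y_{v_0}$.

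Cut~$\overline{M\setminus V}$ along the discs~$S_{\ep_i}\setminus V$. We get~$S^3$ minus~$n$ balls in the first case, and~$S^3$ minus one ball in the second. So we may identify~$\overline{M\setminus V}$ with~$H$, in such a way that these discs become the~$D_i$, with their co-orientations. The page containing~$\lambda_{\ell_i}$ now has a hole, and is attached to~$W$ along~$A_i$. We remove~$V$ from~$Y_{v_0}$; the surface~$\Pi$ becomes part of its boundary.

\smallskip
\textbf{(3)} Consider an arc in a block, with both ends on the same side of the page or pages associated with an edge~$e$. \emph{Tubing} along this arc replaces two small discs of these pages by a thickened annulus surrounding the arc. The inside of the tube is added, as a 1-handle, to the block on the other side. The ambient manifold does not change. Blocks and their boundaries remain connected, and each side of the tube adds a handle to the boundary of a block.

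For each~$e\notin\Gamma_0$, join the two pages associated with~$e$ by one tube. There is now a single page~$G_e\times I$ for every edge~$e$ of~$\Gamma^+$. The surface~$G_{\ell_0}$ is an annulus,~$G_{\ell_i}$ is a pair of pants for~$i\ge 1$, and~$\chi(G_e)$ is even for every edge~$e$ of~$\Gamma$.

Choose~$m_0$ such that, for all edges~$e$ of~$\Gamma$, the number~$m_0a_e$ is an integer and~$2m_0a_e\ge 6-\chi(G_e)$. Given a positive multiple~$m$ of~$m_0$, add tubes to these pages until
\[
-\chi(G_e)=2m\,a_e\,.
\]
Each of them receives at least three tubes. If~$e$ is the edge of~$\Theta$ joining a vertex~$v$ to its parent, we use arcs in~$Y_v$.

\medskip

Let~$K$ be the union of~$W$, the pages and the hubs, and let~$\Sigma_v=\partial Y_v$. Then~$E=K\cup\bigcup_vY_v$, and each~$\Sigma_v$ is a closed connected surface of genus at least~$3$. Set
\[
R_v=K\cup U\cup\bigcup_{w<v}Y_w\,.
\]

\begin{lemma}\label{discs}
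Each~$\Sigma_v$ contains two disjoint curves~$c_v,c_v'$ with connected complement which bound discs in~$R_v$.
\end{lemma}

\begin{proof}
If~$v\neq v_0$, take the meridians of two of the tubes added to the page between~$v$ and its parent~$w$. They bound cross-sections of these tubes, which lie in~$K\cup Y_w$.

Let~$v=v_0$ and~$i\in\{1,2\}$. Let~$g_i\subset G_{\ell_i}$ be the meridian of the tube joining the two original pages, and let~$g_i^\pm\subset\Sigma_{v_0}$ be its copies on the two sides of the page. Choose an arc~$\kappa_i\subset G_{\ell_i}$ which starts on the boundary circle attached to~$A_i$, runs to~$g_i$, goes once around it, and returns parallel to itself. The rectangle~$\kappa_i\times I$ meets~$A_i$ in two parallel spanning arcs. Attaching two parallel copies of~$\Delta_i$ along these arcs gives a disc in~$K\cup U$, whose boundary is a band sum of~$g_i^+$ and~$g_i^-$.

The two discs so obtained are disjoint. The four curves~$g_1^\pm,g_2^\pm$ are the meridians of four handles added to a connected surface. So the two band sums are independent in~$H_1(\Sigma_{v_0};\bbZ_2)$, and their complement is connected.
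\end{proof}

\subsection{Surfaces avoiding the blocks}

\begin{lemma}\label{surfaces}
\begin{enumerate}[(a)]
\item The manifold~$K$ is irreducible, and each~$\Sigma_v$ is incompressible in~$K$.
\item Every integral class has a positive multiple~$\phi$ which is dual to a surface~$F\subset K$, disjoint from the blocks, with~$\chi_-(F)\le\nu(\phi)$.
\item Let~$F\subset K$ be an oriented surface, disjoint from the blocks and dual to~$\phi$. If~$F$ is incompressible in~$K$ and has no sphere or disc component, then~$-\chi(F)\ge\nu(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The manifold~$K$ is made of irreducible pieces glued along annuli. These annuli are~$\pi_1$-injective on both sides, by~(W1) and because no~$G_e$ is a disc. So~$K$ is irreducible, and the annuli are~$\pi_1$-injective in~$K$.

In each piece, the part of the boundary lying in~$\bigcup_v\Sigma_v$ is incompressible. Furthermore, no piece contains a disc whose boundary meets the annuli in a single spanning arc. In a page, the boundary would have to return to the side where it started. A hub carries at least two longitudinal annuli. In~$W$, the surface~$\partial H$ is incompressible. The standard outermost arc argument now shows that~$\Sigma_v$ is incompressible.

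(b) After multiplying the class by an integer, Proposition~\ref{cut} provides an integral cochain~$u$ satisfying~\eqref{hub}, with~$\sum_{e\in\Gamma}a_e|u(e)|=N(\phi)$. Take~$|u(e)|$ parallel copies of each~$G_e$, co-oriented by the sign of~$u(e)$. On the boundary of a hub, they give parallel longitudes, whose algebraic number is zero by~\eqref{hub}. These can be joined by disjoint annuli in the hub, compatibly with the orientations.

In~$W$, take a surface realizing~$x_W(\phi)$, without sphere or disc components. After capping off trivial curves and adjacent opposite curves in~$A$, it meets~$A_i$ in~$|\phi_i|$ coherently oriented cores. The union~$F$ of all these pieces has intersection number~$\phi_i$ with~$\partial\Delta_i$, so it is dual to~$\phi$. All the pieces have~$\chi\le 0$, hence
\[
\chi_-(F)\le\sum_{e\in\Gamma}2m\,a_e|u(e)|+\sum_{i=1}^n|\phi_i|+x_W(\phi)=\nu(\phi)\,.
\]

(c) Isotope~$F$ so that it meets the annuli in essential circles. Then none of its pieces is a disc. Let~$u(e)$ be the degree of the projection of~$F\cap(G_e\times I)$ onto~$G_e$. The boundary of the part of~$F$ in a hub is null-homologous there, and~$F$ has intersection number~$\phi_i$ with~$\partial\Delta_i$. So~$u$ satisfies~\eqref{hub}.

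By Kneser's inequality for maps between surfaces, the part of~$F$ in~$G_e\times I$ contributes at least~$|u(e)|\,|\chi(G_e)|$ to~$-\chi(F)$. The part in~$W$ contributes at least~$x_W(\phi)$, and the parts in the hubs contribute at least~$0$. The claim follows from Proposition~\ref{cut}.
\end{proof}

\subsection{Changing the blocks}

We keep~$K\cup U$ and the curves~$c_v,c_v'$ fixed, and vary the manifolds~$Y_v$.

\begin{definition}
A family of compact oriented manifolds~$Y_v$, with identifications~$\partial Y_v=\Sigma_v$, is \emph{good} if
\begin{enumerate}[(i)]
\item the union~$K\cup U\cup\bigcup_vY_v$ is~$S^3$;
\item for each~$v$, the curves~$c_v$ and~$c_v'$ are null-homotopic in~$R_v=K\cup U\cup\bigcup_{w<v}Y_w$;
\item the link~$L$ formed by the cores of~$U$ satisfies~$\nabla_L=\nabla_{L_0}$.
\end{enumerate}
\end{definition}

The original family is good by Lemma~\ref{discs}. For any good family, the surfaces of Lemma~\ref{surfaces}(b) lie in the exterior of~$L$, where they have the same intersection numbers with the meridians. Therefore
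\begin{equation}\label{upper}
x_L\le\nu\,,
\end{equation}
and every loop in a block is null-homologous in the exterior of~$L$. The slopes of these surfaces also show that~$L$ and~$L_0$ have the same linking numbers. Finally,~$H_2(Y_v)=0$, because~$Y_v$ is a submanifold of~$S^3$ with connected boundary.

\begin{lemma}\label{move}
In a good family, let~$J\subset Y_v$ be a knot which bounds a Seifert surface in~$Y_v$ and an embedded disc in~$R_v\cup Y_v$. Then~$1/r$ surgery on~$J$ yields a good family.
\end{lemma}

\begin{proof}
The surgery takes place in a ball of~$R_v\cup Y_v$, so it does not change this manifold up to a homeomorphism fixing its boundary. This gives~(i), and~(ii) for the vertices after~$v$. The manifolds~$R_w$ with~$w\le v$ are untouched. Condition~(iii) follows from Lemma~\ref{conway}.
\end{proof}

\begin{lemma}\label{myers}
There is a good family in which every~$Y_v$ is irreducible with incompressible boundary.
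\end{lemma}

\begin{proof}
We treat one block at a time. By Dehn's lemma,~$c_v$ bounds a disc in~$R_v$. Let~$Y_v^+$ be the union of~$Y_v$ and a neighborhood of this disc. Then~$Y_v$ is the exterior of an arc~$\tau$ in~$Y_v^+$. By Myers' theorem, crossing changes turn~$\tau$ into an arc whose exterior is irreducible with incompressible boundary. Each crossing change is a~$\pm1$ surgery on the boundary of a small disc meeting the arc twice with opposite signs. Tubing this disc along the arc gives a Seifert surface in the block, so Lemma~\ref{move} applies.
\end{proof}

\subsection{Identification of~$x_L$ and~$\nu$}

\begin{proof}[Proof of Theorem~\ref{main}]
Start from the family of Lemma~\ref{myers}. Choose an integral class in the interior of each maximal cone on which~$\nu$ is linear. Let~$\Phi$ be this finite set, and fix an integer~$d>\max_\Phi\nu$.

Write~$Y_v=(\Sigma_v\times[0,d])\cup Y_v^\circ$, where the collar meets~$K$ along~$\Sigma_v\times\{0\}$. Let~$\cC_v$ be given by Lemma~\ref{curves} for the curves~$c_v,c_v'$. In the interior of each of the~$d$ layers~$\Sigma_v\times[i-1,i]$, place a copy of every curve of~$\cC_v$, each on its own level. Let~$J_1,\dots,J_p$ be all these knots, and let~$X$ be their exterior in~$K\cup\bigcup_vY_v$.

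\smallskip
\emph{Surgeries.} Each~$J_k$ bounds a subsurface of its level. By Dehn's lemma, it also bounds a disc in the union of~$R_v$ and the part of the collar between~$K$ and this level. Perform arbitrary~$1/r_k$ surgeries on these knots, starting in each block with the deepest one. By Lemma~\ref{move}, the result is a good family. Each surgery amounts to cutting along a level and regluing by a power of a Dehn twist, so the collars are still products.

A layer with its knots removed is irreducible, since the knots are homotopically non-trivial, and its two level boundaries are incompressible. Together with Lemmas~\ref{surfaces}(a) and~\ref{myers}, this shows that~$X$ is irreducible and that the surfaces~$\Sigma_v\times\{i\}$, for~$i=0,\dots,d$, are incompressible in~$X$.

Now choose the integers~$r_k$ one after the other by Lemma~\ref{filling}. On~$\partial E$, fix the boundary slopes of the classes in~$\Phi$. Let~$L$ be the resulting link and~$E'$ its exterior. Then~$E'$ is irreducible. Undoing the fillings in the reverse order, we see that every essential surface in~$E'$ with these boundary slopes is isotopic into~$X$.

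\smallskip
\emph{Taut surfaces avoid the blocks.} Let~$\phi\in\Phi$, and let~$F$ be a component of a taut surface dual to~$\phi$ in~$E'$. It is essential. It is not a disc, because~$E'$ is irreducible and~$n\ge 2$. By~\eqref{upper}, we have~$-\chi(F)<d$.

Isotope~$F$ into~$X$, and then so that it meets the surfaces~$\Sigma_v\times\{i\}$ in essential curves. These curves cut~$F$ into pieces with~$\chi\le 0$. Hence, for each~$v$, there is a layer~$\Sigma_v\times[i-1,i]$ in which all the pieces of~$F$ have~$\chi=0$.

None of these pieces is an annulus joining the two sides of the layer. Indeed, such an annulus would meet the level of each~$c\in\cC_v$ in a curve homotopic to its core and disjoint from~$c$, contradicting Lemma~\ref{curves}. Since~$F$ is connected and the levels are separating,~$F$ misses one of the two sides of this layer. So~$F$ is either contained in the new block at~$v$, or disjoint from~$Y_v^\circ$. The first case is impossible, since~$F$ is homologically non-trivial and the block has~$H_2=0$.

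Thus~$F$ lies in the union of~$K$ and the surgered collars. As these collars are products,~$F$ is isotopic in~$E'$ into~$K$.

\smallskip
\emph{Conclusion.} By Lemma~\ref{surfaces}(c), we have~$-\chi(F)\ge\nu(\psi)$, where~$\psi$ is the class dual to~$F$. Summing over the components of the taut surface gives~$x_L(\phi)\ge\nu(\phi)$, by the triangle inequality for~$\nu$.

On each maximal cone, the convex function~$x_L$ is bounded above by the linear function~$\nu$, and agrees with it at an interior point. So they agree on the whole cone. Hence~$x_L=\nu$, while~$\nabla_L=\nabla_{L_0}$ because the family is good.
\end{proof}

\section{A Torres condition and excluded polytopes}\label{obstructions}

\subsection{The Torres condition}

A linear form~$\phi$ attains its maximum on~$\cT(L)$ at a single vertex exactly when~$x_L$ is linear near~$\phi$.

\begin{proof}[Proof of Theorem~\ref{torres}]
Let~$E$ be the exterior of~$L$, and let~$T\subset\partial E$ be the torus around~$L_i$. The hypotheses say that~$x_L$ is a norm, that~$H^1(E;\mathbb{Q})\to H^1(T;\mathbb{Q})$ is onto, and that~$\phi|_T=0$. The norm of a split link is the direct sum of the norms of its split factors. So we may pass to the factor containing~$L_i$, and assume that~$E$ is irreducible. Suppose that~$x_L$ is linear near~$\phi$. This is an open condition, so we may take~$\phi$ to be integral.

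Let~$\beta$ be any slope on~$T$, and let~$x_\beta$ be the Thurston norm of~$E(\beta)$. Choose an integral class~$\psi$ with~$\psi(\beta)=0$ and~$\psi|_T\neq 0$. For large~$q$, we have
\[
x_L(q\phi+\psi)+x_L(q\phi-\psi)=2q\,x_L(\phi)\,.
\]
Taut surfaces dual to~$q\phi\pm\psi$ meet~$T$ in a non-empty family of curves of slope~$\beta$. Their components have~$\chi<0$, because~$x_L$ is a norm. Capping off these curves in~$E(\beta)$ gives~$x_\beta(q\phi\pm\psi)<x_L(q\phi\pm\psi)$. By the triangle inequality,~$x_\beta(\phi)<x_L(\phi)$ for every slope~$\beta$.

On the other hand, by Lemma~\ref{filling}, for all but finitely many~$\beta$ each component of a taut surface dual to~$\phi$ in~$E(\beta)$ is isotopic into~$E$. For such~$\beta$ we get~$x_L(\phi)\le x_\beta(\phi)$, a contradiction.
\end{proof}

\subsection{Parity}

We recall the form taken by Thurston's parity condition for a link.

\begin{lemma}\label{parity}
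If~$\cT(L)$ has non-empty interior, then each of its vertices~$y$ satisfies
\[
y_i\equiv 1+\sum_jl_{ij}\pmod 2\qquad\text{for all } i\,.
\]
\end{lemma}

\begin{proof}
A taut surface dual to~$\phi$ has no sphere or disc component, and it has~$\sum_i\gcd(\phi_i,\sum_jl_{ij}\phi_j)$ boundary circles. This number has the parity of~$x_L(\phi)$. Now~$\gcd(a,b)\equiv a+b+ab$ modulo~$2$, and~$\sum_{i,j}l_{ij}\phi_i\phi_j$ is even. Hence
\[
x_L(\phi)\equiv\sum_i\Big(1+\sum_jl_{ij}\Big)\phi_i\pmod 2\,.
\]
The equality~$x_L(\phi)=\phi(y)$ holds on an open cone, which contains integral classes of every residue modulo~$2$.
\end{proof}

\subsection{Polytopes that do not occur}

\begin{proof}[Proof of Theorem~\ref{excluded}]
Suppose that~$\cT(L)$ has non-empty interior and three vertices of the form~$y$, $y'$ and~$y+y'$. By Lemma~\ref{parity}, all its vertices lie in~$2\bbZ^n$, so~$\sum_jl_{ij}$ is odd for every~$i$. Since~$\sum_{i,j}l_{ij}$ is even,~$n$ must be even. This proves the theorem for~$n=3$, as the cuboctahedron has three such vertices.

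Let~$n\ge 4$. For~$L$ as above, Theorem~\ref{torres} applies to every component. So there is a plane~$Z\subset\bbR^n$ such that no linear form vanishing on~$Z$ attains its maximum on~$\cT(L)$ at a single vertex. It remains to construct a symmetric polytope~$Q$ with three vertices~$y$, $y'$ and~$y+y'$ for which no such plane exists.

Take a~$\delta$-dense subset of the unit sphere of the form
\[
\mathcal{Y}=\{\pm p_1,\dots,\pm p_k,\pm(p_1+p_2)\}\,.
\]
Move~$p_1,\dots,p_k$ slightly to generic rational points. Then every point of~$\mathcal{Y}$ is still a vertex of its convex hull~$Q$. Moreover, if three differences of points of~$\mathcal{Y}$ are linearly independent as formal combinations of the symbols~$p_a$, then they are linearly independent in~$\bbR^n$.

Let~$Z$ be any plane. The differences lying in~$Z$ formally span a space of dimension at most~$2$. So they involve only~$p_1$, $p_2$ and at most four other symbols. It follows that at most~$14$ points of~$\mathcal{Y}$ differ from another point of~$\mathcal{Y}$ by a vector of~$Z$.

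The orthogonal projection of~$Q$ along~$Z$ is close to a round ball of dimension~$n-2\ge 2$. For~$\delta$ small enough, independently of~$Z$, it has more than~$14$ vertices. One of them is therefore the image of a single vertex of~$Q$. A linear form exposing it vanishes on~$Z$, and attains its maximum on~$Q$ at that vertex only.
\end{proof}

For these polytopes~$Q$, Equation~\eqref{OS} shows that~$mQ+[-\frac12,\frac12]^n$ is never a link Floer polytope. (A link with a split unknotted component has its polytope in a coordinate hyperplane.) By Theorem~\ref{main}, the polytope~$mQ+[-1,1]^n$ is one for every sufficiently divisible~$m$.

\end{document}
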